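\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EX}{Example}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Sub}{\mathbf{Sub}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Age}{\mathrm{Age}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}

\title{Ramsey degrees: how close can big get to small?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma\v sulovi\'c represented small Ramsey degrees as big Ramsey degrees in an auxiliary category, and asked whether first-order structures can serve instead. We prove that every age in a finite relational language with finite small Ramsey degrees is the age of a countable structure $U$ such that $t(A)\le T(A,U)\le F_{|A|}\,t(A)$ for all $A$, where $F_n$ is the number of ordered partitions of an $n$-element set. The factor $F_n$ is optimal for every $n$. For a family of ages that includes graphs, $K_m$-free graphs, hypergraphs and tournaments we determine all the minimal big Ramsey spectra of countable structures. In particular, no graph of any cardinality has big Ramsey degrees equal to the small ones, which answers Ma\v sulovi\'c's question. We also show that his minimum formula fails for locally finite objects, and we correct it.

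\bigskip
\noindent\textbf{AMS Subj.\ Classification (2020):} 05C55, 03C15, 18A99
\end{abstract}

\section{Introduction}

Ramsey's Theorem \cite{Ramsey} has a finite and an infinite form, and each of them promises a single color. For structures richer than chains more colors are usually unavoidable, and the two forms lead to different invariants. Let $\KK$ be a class of finite structures, and let us color the embeddings of some $A\in\KK$. The \emph{small Ramsey degree} $t(A)$ is the number of colors that may have to remain when we look for a copy of a prescribed member of $\KK$ inside a much larger one. The \emph{big Ramsey degree} $T(A,U)$ is the number that may have to remain when we look for a copy of an infinite structure $U$ inside $U$ itself \cite{KPT}. If $\KK$ is the age of $U$, then $t(A)\le T(A,U)$ by compactness \cite{Z2}.

Most of the work on big Ramsey degrees starts from a given $U$, typically a Fra\"\i ss\'e limit (see \cite{HZ}), and there the gap can be infinite. Hu \cite{Hu} has recently found a free amalgamation class in a finite language whose limit has a vertex of infinite big Ramsey degree, although the small degrees of such classes are finite \cite{NR}.

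Ma\v sulovi\'c \cite{M} proposed to fix $\KK$ and vary $U$. His main theorem states, for a category $\CC$ of a suitable kind, that
\begin{equation}\label{eq.min}
  t_\CC(A)=\min_{\bS,\,S}T_\bS(A,S),
\end{equation}
where $\bS$ is a category extending $\CC$ and $S$ is an object of $\bS$ which is universal for $\CC$ and, in the revised version of that paper, locally finite. The object that gives equality is $\CC$ itself, placed in a category of subcategories. Ma\v sulovi\'c asked for examples among first-order structures, and specifically for a countable graph whose big Ramsey degrees are the small Ramsey degrees of finite graphs. In a related direction, Barto\v sov\'a, D\v zamonja, Patel and Scow \cite{BDPS} bound big degrees by small ones in ultraproducts, assuming the Continuum Hypothesis and allowing internal colorings only. In this paper we consider countable structures and all colorings.

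In Section~\ref{sec.prelim} we fix the notation and recall Ramsey expansions.

In Section~\ref{sec.cat} we show that, when $\CC$ is an age, the minimum in \eqref{eq.min} over locally finite objects is a minimum over ordinary structures. It follows that \eqref{eq.min} is false in that form. We give a weaker hypothesis under which it is true.

In Section~\ref{sec.main} we prove our main result, which takes the place of \eqref{eq.min} for structures. If an age $\KK$ has finite small Ramsey degrees and finitely many members of each size, then a single countable structure $U$ with age $\KK$ satisfies
$$
  t(A)\le T(A,U)\le F_{|A|}\cdot t(A)\qquad\text{for all }A\in\KK.
$$
Here $F_n=1,3,13,75,\ldots$ counts the ordered partitions of an $n$-element set. The factor does not depend on $\KK$, and for no $n$ can it be lowered.

In Section~\ref{sec.spectra} we obtain exact values when the Ramsey expansion of $\KK$ carries only one canonical linear order up to reversal. We show that the structures from Section~\ref{sec.main} are then optimal: the big Ramsey degrees of an arbitrary countable structure with age $\KK$ dominate those of one of them.

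In Section~\ref{sec.unc} we show that for these ages, apart from a trivial case, no structure of any cardinality has the same big and small degrees, even on two-element substructures.

In Section~\ref{sec.appl} we apply the results to graphs, hypergraphs and tournaments. The answer to Ma\v sulovi\'c's question is negative, although each finite graph separately attains its small degree in some countable graph.

Several of our tools come from earlier work. Lemma~\ref{lem.part} is essentially the partition property of the topological Ramsey spaces of Dobrinen, Mijares and Trujillo \cite{DMT}, where counts similar to ours appear as Ramsey degrees of ultrafilters. Lemma~\ref{lem.exist} is a form of the extraction of generalized indiscernibles (cf.\ \cite{Scow}). Coloring a pair by comparing two linear orders is Sierpi\'nski's idea \cite{Sier}, and trees of types are standard in the subject \cite{HZ}. One-element structures belong to the older theory of indivisibility \cite{Pouzet}, and we claim no novelty for that case.

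\section{Preliminaries}\label{sec.prelim}

All languages are relational. A structure and its underlying set are denoted by the same letter, $U[X]$ is the substructure induced by $X$, and $\Emb(A,U)$ is the set of embeddings $A\to U$. A \emph{copy} of $A$ is the image of an embedding. The class of finite structures that embed into $U$ is $\Age(U)$. An \emph{age} is a class $\Age(U)$ with $U$ countably infinite. An age has \emph{finite profile} if it has finitely many members of each size up to isomorphism. This holds for all ages in a finite language.

We write $C\longrightarrow(B)^A_{k,t}$ if every coloring $\Emb(A,C)\to k$ takes at most $t$ values on the embeddings into some copy of $B$. For $A$ in an age $\KK$, let $t(A)$ be the least $t$ such that for all $B\in\KK$ and all $k$ some $C\in\KK$ satisfies this relation. Let $T(A,U)$ be the least $t$ such that $U\longrightarrow(U)^A_{k,t}$ for all $k$. If there is no such $t$, the degree is $\infty$. An age has the \emph{Ramsey property} if all its small degrees are~$1$.

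These are the degrees denoted by $t^{\mathit{mor}}$ and $T^{\mathit{mor}}$ in \cite{M}. The degrees for colorings of substructures are obtained by dividing both by $|\Aut(A)|$ \cite[Propositions 3.1 and 3.3]{M}, so our comparisons hold for them too.

If $\Age(U)=\KK$ then, by compactness, $U\longrightarrow(B)^A_{k,t}$ if and only if $C\longrightarrow(B)^A_{k,t}$ for some $C\in\KK$. Hence $t(A)\le T(A,U)$. Also, given finite colorings $\chi_i$ of $\Emb(A_i,U)$, $i\le m$, every copy of $U$ contains a copy on which each $\chi_i$ takes at most $T(A_i,U)$ values.

A \emph{Ramsey expansion} of an age $\KK$ is an age $\KK^*$ in a larger language such that:
\begin{itemize}
\item the reducts of the members of $\KK^*$ are exactly the members of $\KK$;
\item $\KK^*$ has finite profile and the Ramsey property;
\item (\emph{expansion property}) for every $B^*\in\KK^*$ there is a $C\in\KK$ all of whose expansions embed $B^*$.
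\end{itemize}
Here an \emph{expansion} of $C$ is a member of $\KK^*$ on the same set whose reduct is $C$. The next result is due to Zucker \cite{Z1} for Fra\"\i ss\'e classes (see also \cite{NVT}), and to Ma\v sulovi\'c and Zucker \cite{MZ} without amalgamation. We prove it in the form we need.

\begin{PROP}\label{prop.exp}
Every age $\KK$ with finite profile and finite small Ramsey degrees has a Ramsey expansion. In any Ramsey expansion, each $A\in\KK$ has exactly $t(A)$ expansions.
\end{PROP}
\begin{proof}
Let $A$ have $e$ expansions in a Ramsey expansion. Using the Ramsey property once for each of them gives $t(A)\le e$. By the expansion property there is a $B\in\KK$ every expansion of which embeds all the expansions of $A$. So coloring each embedding of $A$ by the expansion it pulls back gives $t(A)\ge e$. Note that this inequality does not use the Ramsey property.

For the existence, let $V$ be countable with age $\KK$, and let $A\in\KK$. There are a $B_A\in\KK$ and a finite coloring of $\Emb(A,V)$ with at least $t(A)$ values on every copy of $B_A$. Every finite substructure of $V$ has a copy on which this coloring has at most $t(A)$ values. By compactness there is a coloring $\Emb(A,V)\to t(A)$ taking all its values on every copy of $B_A$. Add its color classes to $V$ as $|A|$-ary relations, for one $A$ of each isomorphism type. The age of the resulting structure has finite profile. By Zorn's Lemma it has a minimal subclass $\KK^*$ which is closed under embeddability and contains an expansion of each member of $\KK$.

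Minimality gives the expansion property: otherwise we could discard all the structures that embed $B^*$. The expansion property transfers joint embedding from $\KK$ to $\KK^*$, so $\KK^*$ is an age. Each $A$ has at least $t(A)$ expansions, as seen in any expansion of $B_A$, and at most $t(A)$ by the first paragraph.

Finally, let $A^*,B^*\in\KK^*$ and $k$ be given, where $A^*$ expands $A$, and put $t=t(A)$. Take $B'\in\KK$ every expansion of which embeds $B^*$ and all the expansions of $A$. Take $C\longrightarrow(B')^A_{k+t,t}$ and an expansion $C^*$ of $C$. Extend a $k$-coloring of $\Emb(A^*,C^*)$ to $\Emb(A,C)$ by using one new color for each of the other $t-1$ expansions of $A$. A copy of $B'$ with at most $t$ colors shows all the new colors, hence only one old color, and it contains a copy of $B^*$.
\end{proof}

A subset of a structure with age $\KK^*$ is \emph{large} if the substructure it induces has age $\KK^*$. By compactness, every structure $U$ with age $\KK$ has an expansion $U^*$ whose finite substructures lie in $\KK^*$. By the expansion property $\Age(U^*)=\KK^*$, and \emph{every copy of $U$ in $U$ is large in $U^*$}.

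We fix a chain $B_1\subseteq B_2\subseteq\cdots$ in $\KK^*$ such that every member of $\KK^*$ embeds into some $B_n$. A \emph{canonical relation} on $\KK^*$ assigns to each member of $\KK^*$ a binary relation, in such a way that all embeddings preserve and reflect these relations.

\begin{LEM}\label{lem.canon}
Let $\KK^*=\Age(Y)$ have finite profile and the Ramsey property, and let $\rho_1,\ldots,\rho_m$ be binary relations on $Y$. There are canonical relations $\rho_1',\ldots,\rho_m'$ such that every $B\in\KK^*$ has a copy in $Y$ on which $\rho_i=\rho_i'$ for all $i$.
\end{LEM}
\begin{proof}
Color the embeddings of each structure with at most two elements by the relations they pull back. Every $B_n$ has a copy on which these finitely many colorings are constant. Infinitely many $n$ give the same constants, and these define the $\rho'_i$.
\end{proof}

\section{Locally finite objects are structures}\label{sec.cat}

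Let $\CC$ be a small full subcategory of a locally small category $\bS$. Ramsey degrees in a category are defined as above, with morphisms in place of embeddings. Following \cite{M}, an object $S$ is \emph{universal} for $\CC$ if $\hom(A,S)$ is a nonempty set of monos for every $A$ in $\CC$. It is \emph{locally finite} for $\CC$ if any two morphisms from objects of $\CC$ to $S$ factor through a common $r:D\to S$ with $D$ in $\CC$, and there is a least such $r$. The revised \cite[Theorem 4.1]{M} asserts \eqref{eq.min}, with $S$ universal and locally finite, for all directed small categories whose hom-sets are finite sets of monos.

We regard an age as such a category by taking its members on subsets of $\omega$, with embeddings as morphisms.

\begin{PROP}\label{prop.lf}
If $\CC$ is an age $\KK$, then the minimum of $T_\bS(A,S)$ over universal locally finite objects equals the minimum of $T(A,U)$ over all structures $U$, of any cardinality, with age $\KK$.
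\end{PROP}
\begin{proof}
A structure with age $\KK$ is universal and locally finite in the category of structures and embeddings.

Conversely, let $S$ be universal and locally finite. For morphisms $e,e'$ from objects of $\CC$ to $S$, put $e\le e'$ if $e=e'\cdot p$ for some $p$. This $p$ is unique since $e'$ is mono, and the preorder is directed by local finiteness. Let $U$ be the direct limit of the domains along the embeddings $p$, and let $\hat e$ be the limit embedding of the domain of $e$ into $U$. Then $\widehat{e\cdot p}=\hat e\circ p$. An embedding of a finite structure into $U$ factors through some $\hat e$. Therefore $\Age(U)=\KK$, and every embedding $A\to U$ is $\hat e$ for some $e:A\to S$.

For $w:S\to S$, the embeddings $\widehat{w\cdot e}$ form a compatible family, so they define an embedding $\hat w:U\to U$ with $\hat w\circ\hat e=\widehat{w\cdot e}$. Given a coloring $\chi$ of $\Emb(A,U)$, color $e:A\to S$ by $\chi(\hat e)$. The colors on $w\cdot\hom(A,S)$ are exactly the values of $\chi$ on $\hat w\circ\Emb(A,U)$. Hence $T(A,U)\le T_\bS(A,S)$.
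\end{proof}

\begin{EX}\label{ex.metric}
Let $\KK$ consist of the finite metric spaces with integer distances, with one binary relation for each distance, and let $A$ be a point. Combinatorial lines in $B^N$ with the maximum metric are isometric to $B$. So $t(A)=1$ by the Hales--Jewett Theorem \cite{HJ}.

Let $U$ be any space with age $\KK$. We color by annuli, as in \cite{DLPS}. Fix $o\in U$ and choose points $x_j$ whose distances $d_j=d(o,x_j)$ satisfy $d_{j+1}>d_j+2j+1$. Give $x$ the color $j\bmod k$ if $|d(o,x)-d_j|\le j$ for some (necessarily unique) $j$, and the color $0$ otherwise. For an isometric embedding $w:U\to U$ we have $|d(o,w(x_j))-d_j|\le d(o,w(o))$, so $w(U)$ shows all $k$ colors. Thus $T(A,U)=\infty$.
\end{EX}

By Proposition~\ref{prop.lf}, in this example the two sides of \eqref{eq.min} are $1$ and $\infty$. Corollary~\ref{cor.tour} gives a counterexample in a finite language.

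The source of the failure is the following. The identity $t_\CC(A)=T_{\Sub(\CC)}(A,\CC)$ of \cite[Proposition 4.5]{M} is correct, and $\CC$ is a universal object of the category $\Sub(\CC)$ used there. A morphism $A\to\CC$ in $\Sub(\CC)$ is a morphism of $\CC$ with domain $A$ and any codomain. Two such morphisms factor through a common one precisely when their codomains in $\CC$ coincide. So the object $\CC$ is in general not locally finite.

This suggests a repair. Call $S$ \emph{coherent} if morphisms $e_1,e_2$ from objects of $\CC$ to $S$ factor through a common $r:D\to S$, with $D$ in $\CC$, whenever $e_1\cdot p_1=e_2\cdot p_2$ for some $p_1,p_2$ in $\CC$.

\begin{PROP}
Let $\CC$ be a directed small category whose hom-sets are finite sets of monos. Then \eqref{eq.min} holds when $S$ ranges over universal coherent objects.
\end{PROP}
\begin{proof}
The object $\CC$ of $\Sub(\CC)$ is coherent, so it suffices to show that $t_\CC(A)\le T_\bS(A,S)$ for universal coherent $S$. By coherence, factoring through a common morphism is an equivalence relation on morphisms from objects of $\CC$ to $S$. Any finitely many members of a class factor through a single one.

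Let $t_\CC(A)>n$. There are $B$ and $k$ such that each $D$ in $\CC$ has a $k$-coloring of $\hom(A,D)$ with more than $n$ colors on $v\cdot\hom(A,B)$ for every $v:B\to D$. Transport these colorings along the monos $D\to S$, and apply compactness in each class separately. We get a $k$-coloring of $\hom(A,S)$ with more than $n$ colors on $v\cdot\hom(A,B)$ for every $v:B\to S$. Since $\hom(B,S)\ne\varnothing$, it shows that $T_\bS(A,S)>n$.
\end{proof}

\section{Big Ramsey degrees within a fixed factor of the small ones}\label{sec.main}

An \emph{ordered partition} of a set is a sequence of nonempty disjoint subsets that cover it. Let $F_n$ be the number of ordered partitions of an $n$-element set. In this section we prove the following.

\begin{THM}\label{thm.main}
Let $\KK$ be an age with finite profile and finite small Ramsey degrees.

$(a)$ There is a countable structure $U$ with age $\KK$ such that
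$$
  t(A)\le T(A,U)\le F_{|A|}\cdot t(A)\qquad\text{for all }A\in\KK.
$$

$(b)$ For every $n$ there are such an age, in a finite binary language, and an $n$-element member $A$ of it, for which $t(A)=1$ and $T(A,U)\ge F_n$ for every countable $U$ with that age.
\end{THM}

Fix a Ramsey expansion $\KK^*$ of $\KK$. Call a point a \emph{constant} if the one-element structure it induces has at most one copy in each member of $\KK^*$. There are finitely many types of constants, and we may assume that $B_1$ contains all of them and some other point. In a structure $Y$ with age $\KK^*$ we write $R$ for the finite set of constants. Every copy of $B_n$ in $Y$ contains~$R$.

Deleting a point $v\notin R$ does not change the age of $Y$. Indeed, color the points of the same type as $v$ according to whether they equal $v$. For large $n$ the structure $B_n$ has two points of this type, so a monochromatic copy of $B_n$ avoids $v$.

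Consequently $Y$ has a \emph{block sequence}, by which we mean a sequence $(Z_n)_{n\ge1}$ of disjoint finite subsets of $Y\setminus R$ such that $B_n$ embeds into $Y[R\cup Z_n]$. A \emph{refinement} of it is a block sequence $(Z'_n)$ with $Z'_n\subseteq Z_{m_n}$ for some $m_1<m_2<\cdots$. Every subsequence is a refinement, and there is always a refinement with $Y[R\cup Z_n']\cong B_n$ for all $n$.

Let $A_1,\ldots,A_r\in\KK^*$ be nonempty and without constants. A \emph{transversal} of $(Z_n)$ for these structures is a tuple $(f_1,\ldots,f_r)$ of embeddings $f_i:A_i\to Y[Z_{n_i}]$, where $n_1<\cdots<n_r$.

\begin{LEM}[cf.\ \cite{DMT}]\label{lem.part}
Every finite coloring of the transversals for $A_1,\ldots,A_r$ is constant on the transversals of some refinement.
\end{LEM}
\begin{proof}
Let $r=1$. By the Ramsey property, for each $j$ and all large $n$ the set $R\cup Z_n$ contains a monochromatic copy of $B_j$. Choose such copies for $j=1,2,\ldots$ with increasing $n$, remove $R$ from them, and keep infinitely many that have the same color.

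Let $r>1$ and put $\mathcal Z^0=(Z_n)$. Given the block sequence $\mathcal Z^{j-1}$, let $Z_j'$ be its $j$th term. There are finitely many embeddings $f_1:A_1\to Y[Z'_j]$. By the induction hypothesis, the part of $\mathcal Z^{j-1}$ after $Z'_j$ has a refinement $\mathcal Z^j$ such that, for each of these $f_1$, the color of $(f_1,f_2,\ldots,f_r)$ is the same for all transversals $(f_2,\ldots,f_r)$ of $\mathcal Z^j$. Then $(Z'_j)$ is a refinement of $(Z_n)$ on which the color depends only on $f_1$. Now apply the case $r=1$.
\end{proof}

A \emph{block structure} is a structure $W$ with age $\KK^*$, together with a partition $W=R\cup W_1\cup W_2\cup\cdots$, such that:
\begin{itemize}
\item[(B1)] $W[R\cup W_n]\cong B_n$ for every $n$;
\item[(B2)] if $n_1<\cdots<n_r$ and $m_1<\cdots<m_r$, and each $g_i$ is an isomorphism from a substructure of $W[W_{n_i}]$ onto a substructure of $W[W_{m_i}]$, then $\id_R\cup g_1\cup\cdots\cup g_r$ is an isomorphism between substructures of~$W$.
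\end{itemize}
Put $W_{\le N}=W[R\cup W_1\cup\cdots\cup W_N]$. We fix the underlying sets $R,W_1,W_2,\ldots$ once and for all. By finite profile there are then finitely many possibilities for each $W_{\le N}$.

\begin{LEM}\label{lem.exist}
For every block sequence $(Z_n)$ in $Y$ there is a block structure $W$ with the following property: each $W_{\le N}$ has an embedding into $Y$ that takes $W_1,\ldots,W_N$ into terms of $(Z_n)$ with strictly increasing indices.
\end{LEM}
\begin{proof}
Fix $N$. For $r\le N$ and nonempty substructures $A_1,\ldots,A_r$ of $B_N$ without constants, color a transversal by the structure that $\id_R\cup f_1\cup\cdots\cup f_r$ pulls back to the disjoint union of $R,A_1,\ldots,A_r$. These are finitely many finite colorings. By Lemma~\ref{lem.part} they are all constant on some refinement $(Z'_n)$, and we may assume that $Y[R\cup Z_n']\cong B_n$.

Then $Y[R\cup Z'_1\cup\cdots\cup Z'_N]$ satisfies (B1) and (B2) for indices up to $N$, and it embeds into $Y$ in the required way. The structures on the sets $R\cup W_1\cup\cdots\cup W_N$ with these properties thus form an infinite, finitely branching tree under restriction. The union of an infinite branch is the required $W$.
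\end{proof}

Let $W$ be a block structure and $A\in\KK$. When we speak of embeddings of $A$ into $W$, or of $T(A,W)$, we refer to the reduct of $W$ to the language of $\KK$. The \emph{pattern} of an embedding $f:A\to W$ is $(A^*;X_1,\ldots,X_r)$, where $A^*$ is the expansion pulled back by $f$, and $X_1,\ldots,X_r$ are the nonempty sets among $f^{-1}(W_1),f^{-1}(W_2),\ldots$, listed in this order. Let $s_W(A)$ be the number of patterns of embeddings $A\to W$.

\begin{LEM}\label{lem.upper}
$T(A,W)\le s_W(A)\le F_{|A|}\cdot t(A)$.
\end{LEM}
\begin{proof}
There are $t(A)$ choices of $A^*$, and $(X_1,\ldots,X_r)$ is an ordered partition of the set of points of $A^*$ that are not constants. This gives the second inequality.

Consider a pattern $(A^*;X_1,\ldots,X_r)$ that occurs. The images of the constants of $A^*$ are determined. So, by (B2), restriction to $X_1,\ldots,X_r$ is a bijection between the embeddings with this pattern and the transversals of $(W_n)$ for $A^*[X_1],\ldots,A^*[X_r]$. (If $r=0$, there is just one such embedding.)

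Let $\chi$ be a finite coloring of the embeddings $A\to W$. Apply Lemma~\ref{lem.part} once for each pattern. We obtain a refinement $(Z_n)$ of $(W_n)$, with $W[R\cup Z_n]\cong B_n$, such that the color of an embedding into $R\cup\bigcup_nZ_n$ depends only on its pattern. By (B1) and (B2) this set is a copy of~$W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
$(a)$ A block structure exists by Proposition~\ref{prop.exp} and Lemma~\ref{lem.exist}. Let $U$ be its reduct and apply Lemma~\ref{lem.upper}.

$(b)$ Let $\KK$ consist of the finite triangle-free graphs whose vertices are partitioned by unary predicates $P_1,\ldots,P_n$. This is a free amalgamation class. By the Ne\v set\v ril--R\"odl Theorem \cite{NR,HN}, the class of all linear orderings of the members of a free amalgamation class has the Ramsey property. Hence $\KK$ has finite small degrees, and one-element structures have degree~$1$.

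Let $A$ be the edgeless graph with one vertex in each $P_i$. Order $A$ and any given $B\in\KK$ so that $P_1<\cdots<P_n$. Then all the embeddings $A\to B$ preserve the order, and therefore $t(A)=1$.

Let $U$ be a structure on $\omega$ with age $\KK$. For an embedding $f:A\to U$, list its image as $y_1<\cdots<y_n$. Break the list between $y_i$ and $y_{i+1}$ if and only if $y_{i+1}$ has no neighbor in $\{0,\ldots,y_i\}$. The preimages of the pieces form an ordered partition of $A$, which we take as the color of $f$. We show that every copy $X$ of $U$ contains all $F_n$ colors.

Let $X_m$ be the set of vertices of $X$ that are greater than $m$ and have no neighbor in $\{0,\ldots,m\}$. Since $U$ is triangle-free, $X\setminus X_m$ is a union of finitely many independent sets. Let $B\in\KK$ have an edge inside each $P_i$. As vertices have degree $1$, there is a copy of $B$ in $X$ in which each class $P_i$ lies inside $X_m$ or inside one of these independent sets. The latter is impossible. So $U[X_m]$ has age $\KK$.

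In particular, $X_m$ contains a complete bipartite graph each side of which is a copy of $A$. Let $z$ be its least vertex. The side opposite to $z$ is a copy of $A$ in $X_m$ whose vertices are all greater than $z$ and adjacent to~$z$.

Given an ordered partition $(I_1,\ldots,I_r)$ of $A$, choose $r$ such copies of $A$ one after another, taking for $m$ the greatest vertex chosen so far. Map $I_j$ into the $j$th copy. There are no edges between different copies, so this is an embedding of $A$. Its list is broken between different copies and nowhere else, so its color is $(I_1,\ldots,I_r)$.
\end{proof}

\begin{COR}
An age with finite profile has finite small Ramsey degrees if and only if it is the age of a countable structure with finite big Ramsey degrees.\qed
\end{COR}

Example~\ref{ex.metric} shows that without finite profile a finite small degree need not bound any of the corresponding big ones.

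\section{Minimal big Ramsey spectra}\label{sec.spectra}

By Lemma~\ref{lem.canon}, a Ramsey expansion $\KK^*$ has a canonical linear order, and the opposite order is canonical too. We call $\KK^*$ \emph{uniquely orderable} if it has no canonical linear orders besides these two. We call it \emph{trivial} if it has one member of each size up to isomorphism. The \emph{spectrum} of a structure $U$ is the function $A\mapsto T(A,U)$ on its age.

\begin{THM}\label{thm.spectra}
Let $\KK$ be an age with a nontrivial uniquely orderable Ramsey expansion.

$(a)$ For every countable $U$ with age $\KK$ there is a block structure $W$ such that $T(A,U)\ge s_W(A)$ for all $A\in\KK$.

$(b)$ $T(A,W)=s_W(A)$ for every block structure $W$ and every $A\in\KK$.

The functions $s_W$ are exactly the minimal spectra of countable structures with age $\KK$. In particular, the least value of $T(A,U)$ over such structures is $\min_W s_W(A)$.
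\end{THM}

The point is to find a coloring of an arbitrary $U$ that recognizes blocks inside every copy of $U$.

Let $\KK^*$ be as in the theorem. It has only one one-element structure. Otherwise, put the points of one type before all the others, and order the two groups either both by a canonical order or both by its opposite. This gives two canonical orders that are neither equal nor opposite. It follows that there are no constants. By the Ramsey property, it also follows that whenever a large set is split into finitely many parts, one of the parts is large.

For a finite subset $F$ of a structure with age contained in $\KK^*$, write $y\equiv_Fy'$ if either $y=y'$, or $y,y'\notin F$ and $\id_F\cup\{y\mapsto y'\}$ is an isomorphism between substructures. This equivalence relation has finitely many classes.

\begin{LEM}\label{lem.trivial}
It is impossible for every member of $\KK^*$ to have a linear order such that $y\equiv_Fy'$ whenever $F$ is nonempty and $y,y'>\max F$.
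\end{LEM}
\begin{proof}
Assume that such orders exist. We show by induction that $\KK^*$ is trivial. Let $A$ be the only $n$-element member, let $B$ embed all $k$ of the $(n+1)$-element members, and let $C\longrightarrow(B)^A_{k,1}$. Order $C$ as assumed. Color an embedding of $A$ with image $F$ by the isomorphism type of $C[F\cup\{y\}]$, where $y>\max F$, and arbitrarily if there is no such $y$. Every $(n+1)$-element subset of a monochromatic copy of $B$ has the form $F\cup\{y\}$ with $y>\max F$. Hence $k=1$.
\end{proof}

Let $U$ be a structure on $\omega$ with age $\KK$, and let $U^*$ be an expansion with age $\KK^*$. Let $\mathcal P_n$ be the partition of $U^*$ into the classes of $\equiv_{\{0,\ldots,n\}}$. A \emph{branch} is a sequence $b=(b_0\supseteq b_1\supseteq\cdots)$ with $b_n\in\mathcal P_n$. The branches form a compact metrizable space, whose basic open sets are the \emph{cones} $\{b':b'_n=b_n\}$.

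Order each $\mathcal P_n$ linearly, so that the natural maps $\mathcal P_{n+1}\to\mathcal P_n$ are monotone. This yields a lexicographic order $\sqsubset$ on branches. It embeds into the real line, and cones are intervals in it. Each $y\in\omega$ determines the branch of classes containing it, and distinct points determine distinct branches. So $\sqsubset$ is also a linear order on~$\omega$.

For a large set $X$, let $\Lambda(X)$ be the set of branches $b$ such that $X\cap b_n$ is large for all $n$. This set is closed, and it is nonempty by K\H onig's Lemma. If $b\in\Lambda(X)$ then $b_n$ is infinite, and hence disjoint from $\{0,\ldots,n\}$. Call a pair $x<y$ a \emph{$b$-cut} if $y\in b_x$.

\begin{LEM}\label{lem.nocut}
Let $b\in\Lambda(\omega)$. Every large set $X$ contains a copy of each $B\in\KK^*$ in which no pair is a $b$-cut.
\end{LEM}
\begin{proof}
Let $m(y)$ be the least $n$ with $y\notin b_n$. Then $m(y)\le y$, and $x,y$ form a cut if and only if $x<m(y)$. Apply Lemma~\ref{lem.canon} to $U^*[X]$ and the three relations
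$$
  x<y,\qquad m(x)\le m(y),\qquad x<m(y).
$$
Identify each member of $\KK^*$ with a copy in $X$ on which these agree with the resulting canonical relations. Suppose, for a contradiction, that some member contains a cut.

Ordering the points by $m$, and breaking ties by $<$, gives a canonical linear order. It agrees with $<$ on a cut, because there $m(x)\le x<m(y)$. By unique orderability it equals $<$. So $m$ is nondecreasing on each member of $\KK^*$.

Take $B\in\KK^*$, and take $C\in\KK^*$ in which every $2$-coloring of points has a monochromatic copy of $B$. Let $q_1=\min C$, and let $q_{i+1}$ be the least $y\in C$ with $m(y)>q_i$, as long as there is one. Then $q_1<q_2<\cdots$, and these points split $C$ into consecutive intervals $Q_i$ with $\min Q_i=q_i$. No pair inside $Q_i$ is a cut, since $m(y)\le q_i$ for $y\in Q_i$. If $x\in Q_i$ and $y\in Q_j$ with $j\ge i+2$, then
$$
  x<q_{i+1}<m(q_{i+2})\le m(y),
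$$
so $x,y$ form a cut. Color $Q_i$ by the parity of $i$. A monochromatic copy of $B$ is split into intervals so that two points form a cut exactly when they lie in different intervals. As the relations are canonical, $B$ itself is split in this way.

Reversing $<$ inside each of these intervals, for every $B$, gives another canonical linear order. It agrees with $<$ on a cut, so it equals $<$. Thus all pairs in all members of $\KK^*$ are cuts. But then $y,y'>x=\max F$ implies $y,y'\in b_x$, and hence $y\equiv_Fy'$. This contradicts Lemma~\ref{lem.trivial}.
\end{proof}

\begin{LEM}\label{lem.sep}
There are a copy $U_0$ of $U$ and a $2$-coloring $c$ of the pairs from $\omega$ with the following property. Every copy $X\subseteq U_0$ of $U$ contains a block sequence $Z_1<Z_2<\cdots$ such that $c$ takes one value on all the pairs inside a block, and the other value on all the pairs from different blocks.
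\end{LEM}
\begin{proof}
Case 1: $\Lambda(X)$ is countable for some copy $X$ of $U$.

A nonempty countable compact metrizable space has a last nonempty Cantor--Bendixson derivative, and that derivative is finite. Among the copies with countable $\Lambda$, choose $U_0$ so as to minimize first the index of this derivative and then its size. Let $b$ belong to it. If $X\subseteq U_0$ is a copy of $U$, each derivative of $\Lambda(X)$ is contained in the corresponding derivative of $\Lambda(U_0)$. By minimality their last nonempty derivatives coincide, so $b\in\Lambda(X)$.

Let $c$ record whether a pair is a $b$-cut. Given $X$, use Lemma~\ref{lem.nocut} to choose a copy $Z_1\subseteq X$ of $B_1$ without cuts, and then copies $Z_{j+1}\subseteq X\cap b_{\max Z_j}$ of $B_{j+1}$ without cuts. Then $Z_1<Z_2<\cdots$, and all pairs from different blocks are cuts.

\medskip
Case 2: $\Lambda(X)$ is uncountable for every copy $X$ of $U$.

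Put $U_0=\omega$, and let $c$ record whether $<$ and $\sqsubset$ agree on a pair. Let $X$ be a copy and $b\in\Lambda(X)$. By Lemma~\ref{lem.canon} and unique orderability, $X\cap b_n$ contains a copy of $B_n$ on which $c$ is constant. Let $\varepsilon(b)$ be a value that arises in this way for infinitely many $n$. Then every $X\cap b_n$ contains copies of all the $B_j$ on which $c$ is constantly $\varepsilon(b)$.

Uncountably many $b\in\Lambda(X)$ have the same value $\varepsilon$. An uncountable set of reals contains both a strictly increasing and a strictly decreasing infinite sequence. So we may choose among these branches a strictly $\sqsubset$-monotone sequence $b^1,b^2,\ldots$, decreasing if $\varepsilon$ is ``agree'' and increasing otherwise.

Now choose $n_j$ and $Z_j$ inductively. Take $n_j$ greater than all points chosen so far, and so large that the cone determined by $b^j_{n_j}$ contains neither $b^{j-1}$ nor $b^{j+1}$. Let $Z_j\subseteq X\cap b^j_{n_j}$ be a copy of $B_j$ on which $c$ is constantly $\varepsilon$. Then $Z_1<Z_2<\cdots$. Two cones are nested or disjoint, so consecutive cones in our sequence are disjoint. Being intervals, the cones are arranged in the same order as the $b^j$. Hence no pair from different blocks has color $\varepsilon$.
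\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.spectra}]
$(a)$ Let $\mathcal F\subseteq\KK$ be finite. For $A\in\mathcal F$, color an embedding $A\to U$ by the pullbacks of $U^*$, of $<$ and of $c$. Choose a copy $X\subseteq U_0$ on which this coloring has at most $T(A,U)$ values, for every $A\in\mathcal F$. Take $(Z_j)$ in $X$ as in Lemma~\ref{lem.sep}, and take $W$ for this block sequence as in Lemma~\ref{lem.exist}.

For each pattern $(A^*;X_1,\ldots,X_r)$ in $W$ there is an embedding of $A^*$ into $U^*[X]$ that takes $X_1,\ldots,X_r$ into blocks with strictly increasing indices. Its color determines the pattern: $U^*$ gives $A^*$, the coloring $c$ gives the parts, and $<$ gives their order. So $s_W(A)\le T(A,U)$ for all $A\in\mathcal F$.

If all the members of $\KK^*$ of size at most $|A|$ embed into $B_j$, then by (B2) every pattern of $A$ occurs in $W_{\le j+|A|}$. So $s_W(A)$ depends only on this finite structure. Let $\mathcal F$ increase so as to exhaust the isomorphism types in $\KK$. By K\H onig's Lemma there is a block structure each of whose initial parts is shared by infinitely many of the resulting structures $W$. It works for all $A$.

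$(b)$ Let $\KK_n$ be the set of members of $\KK$ on $\{1,\ldots,n\}$. Assign to a pattern the sequence $(A^*[X_1],\ldots,A^*[X_r])$. By (B1) and (B2), this is a bijection from the patterns of members of $\KK_n$ onto the sequences of members of $\KK^*$ whose underlying sets form an ordered partition of $\{1,\ldots,n\}$. Hence $\sum_{A\in\KK_n}s_W(A)$ is finite and does not depend on $W$. Consequently $s_{W'}\le s_W$ implies $s_{W'}=s_W$.

By $(a)$ and Lemma~\ref{lem.upper} there is a $W'$ with $s_{W'}\le T(\,\cdot\,,W)\le s_W$, so equality holds throughout. We have shown that the functions $s_W$ are spectra, that distinct ones are incomparable, and that every spectrum dominates one of them. This proves the last assertions.
\end{proof}

For $n=2$ the count in this proof reads
\begin{equation}\label{eq.two}
  \sum_{A\in\KK_2}s_W(A)=2+\sum_{A\in\KK_2}t(A),
\end{equation}
and it uses only that $\KK^*$ has a single one-element structure.

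\begin{EX}
Unique orderability cannot be omitted. The class of finite sets with two linear orders has the Ramsey property \cite{BF}, so it is its own Ramsey expansion. It is the age of $U=(\QQ,<,\lhd)$, where $\lhd$ has order type $\omega$. By Galvin's theorem \cite{Galvin}, every finite coloring of the pairs of rationals has at most two values on some copy of $(\QQ,<)$. Every such copy contains a copy of $U$, which can be chosen point by point. Apply this to the product of a given coloring with the coloring that compares $<$ and $\lhd$. It follows that $T(A,U)=1=t(A)$ for every two-element $A$. By \eqref{eq.two}, the spectrum of $U$ dominates no $s_W$.
\end{EX}

\section{Structures of arbitrary cardinality}\label{sec.unc}

Suppose that $\KK^*$ is trivial. Then there is a structure on $\omega$ with age $\KK^*$ in which every increasing map between subsets is an isomorphism. Ramsey's Theorem shows that its reduct $U$ satisfies $T(A,U)=t(A)$ for all $A$. Among uniquely orderable expansions this is the only such case, whatever the size of $U$.

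\begin{THM}\label{thm.unc}
Let $\KK$ be an age with a nontrivial uniquely orderable Ramsey expansion, and let $U$ be any structure with age $\KK$. Then $T(A,U)>t(A)$ for some two-element $A\in\KK$.
\end{THM}
\begin{proof}
Assume the contrary. Let the underlying set of $U$ be a cardinal $\kappa$ with its well-order $<$, and fix an expansion $U^*$. In this proof ``copy'' means a copy of $U$.

\medskip
Claim 1: For every linear order $\lhd$ on $\kappa$, each copy contains a copy on which $\lhd$ is equal or opposite to $<$.

Color the embeddings of each two-element $A$ by the pullbacks of $U^*$, $<$ and $\lhd$. Pass to a copy $X$ with at most $t(A)$ colors for each $A$. All $t(A)$ expansions of $A$ occur in $X$, so on $X$ both orders are determined by the types of pairs in $U^*$. As $X$ is large, they define canonical linear orders on $\KK^*$. These are equal or opposite.

\medskip
Claim 2: For every partition of $\kappa$ into bounded intervals, each copy contains a copy that meets every interval at most once.

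Apply Claim~1 to the order obtained by reversing $<$ inside each interval. A set on which this order is opposite to $<$ lies in one interval, and is too small to be a copy. A set on which the two orders are equal meets each interval at most once.

\medskip
Claim~2 implies that $\kappa$ is regular, since $\kappa$ can be split into $\mathrm{cf}(\kappa)$ bounded intervals. List as $(D_\xi)_{\xi<\kappa}$ all the classes of all the relations $\equiv_F$ in $U^*$. They separate points, so the vectors that record membership in the $D_\xi$ define a lexicographic linear order on $\kappa$. By Claim~1, it is equal or opposite to $<$ on some copy $X$.

For every $\xi$, membership in $D_\xi$ is constant on a final segment of $X$. Indeed, by induction and regularity all the earlier coordinates are constant on some final segment, and there the coordinate $\xi$ is monotone. By regularity again, for each $x<\kappa$ there is an $h(x)<\kappa$ such that all the points of $X$ above $h(x)$ are $\equiv_F$-equivalent, for every finite $F\subseteq[0,x]$.

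Choose a continuous strictly increasing sequence $(\gamma_\xi)_{\xi<\kappa}$ in $\kappa$, with $\gamma_0=0$ and $\gamma_{\xi+1}>h(x)$ for all $x<\gamma_\xi$. Apply Claim~2 inside $X$ twice: first with the intervals that start at the points $\gamma_\xi$ with $\xi$ even, and then with those that start at the points $\gamma_\xi$ with $\xi$ zero, limit or odd. The resulting copy $X'$ meets each $[\gamma_\xi,\gamma_{\xi+2})$ at most once. So $x<y$ in $X'$ implies $h(x)<y$.

Thus $y\equiv_Fy'$ whenever $F\subseteq X'$ is finite and nonempty and $y,y'\in X'$ lie above $\max F$. Since $X'$ is large, this contradicts Lemma~\ref{lem.trivial}.
\end{proof}

We do not know whether part $(a)$ of Theorem~\ref{thm.spectra} or part $(b)$ of Theorem~\ref{thm.main} extends to all uncountable structures.

\section{Graphs, hypergraphs and tournaments}\label{sec.appl}

\begin{PROP}\label{prop.ex}
Let $\KK$ be the class of finite tournaments, or a free amalgamation class in a finite language which has a single one-element structure and in which some relation holds of a tuple with two distinct entries. Then the class $\KK^*$ of all linear orderings of members of $\KK$ is a nontrivial uniquely orderable Ramsey expansion of $\KK$. In particular $t(A)=|A|!$ for all $A\in\KK$.
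\end{PROP}
\begin{proof}
Let $\KK$ be a free amalgamation class. Then $\KK^*$ is a nontrivial age, and it has the Ramsey property \cite{NR,HN}. Write $\prec$ for its order. Given a two-element $P\in\KK^*$, amalgamate two copies $x\prec y$ and $y\prec z$ of $P$ freely over $y$. By transitivity, a canonical linear order agrees with $\prec$ on $P$ if and only if it does on the unrelated pair $x\prec z$. So it equals $\prec$ or its opposite. Ordered tournaments correspond to ordered graphs, with forward arcs read as edges, so the same conclusions hold for them.

Suppose that the expansion property fails for $B^*$. By compactness, a structure $Y$ with age $\KK^*$ has a second linear order $\lhd$ such that $Y$, with $\lhd$ in place of $\prec$, omits $B^*$. By Lemma~\ref{lem.canon}, either every member of $\KK^*$ has a copy on which $\lhd$ equals $\prec$, or every member has a copy on which they are opposite. Applying this to $B^*$, or to $B^*$ with its order reversed, gives a contradiction.
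\end{proof}

Theorems~\ref{thm.spectra} and~\ref{thm.unc} therefore apply to all these classes. In a binary language, (B2) says that all the pairs $(x,y)$ with $x\in W_i$, $y\in W_j$ and $i<j$ have the same type. So the block structures are easy to list.

For a finite graph $G$, put
$$
  \sigma(G)=\sum|X_1|!\cdots|X_r|!,
$$
where the sum is over the ordered partitions $(X_1,\ldots,X_r)$ of $G$ with no edges between different parts. Then $\sigma(G)=|G|!$ if and only if $G$ is connected. Let $\overline G$ be the complement of $G$.

\begin{COR}
Consider the graphs $U$ that contain all finite graphs as induced subgraphs.

$(a)$ If $U$ is countable, then either $T(G,U)\ge\sigma(G)$ for all $G$, or $T(G,U)\ge\sigma(\overline G)$ for all $G$. Each of the two bounds is the spectrum of some countable $U$.

$(b)$ Let $\mathcal F$ be a family of finite graphs. There is a countable $U$ with $T(G,U)=t(G)$ for all $G\in\mathcal F$ if and only if all the members of $\mathcal F$ are connected or all their complements are. In particular, there is such a $U$ for every single $G$.

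$(c)$ No $U$, of any cardinality, satisfies $T(G,U)=t(G)$ for both two-vertex graphs~$G$.
\end{COR}
\begin{proof}
The reduct of a block structure is either the disjoint union or the complete join of the graphs $B_n$, and both occur. A pattern amounts to an ordered partition compatible with this choice, together with a linear order on each part. So $s_W(G)$ is $\sigma(G)$ in the first case and $\sigma(\overline G)$ in the second. Theorem~\ref{thm.spectra} gives $(a)$, and $(b)$ follows because $G$ or $\overline G$ is always connected. Part $(c)$ is Theorem~\ref{thm.unc}.
\end{proof}

Part $(c)$ answers the question at the end of Section~4 of \cite{M}. For other classes even a single structure may fail to attain its small degree.

\begin{COR}
$(a)$ For $m\ge3$, the function $\sigma$ is the least spectrum of a countable graph whose age is the class of all finite $K_m$-free graphs. So $G$ attains its small Ramsey degree in such a graph if and only if $G$ is connected. For the edgeless graph on $n$ vertices, the least big degree is $2^{n-1}$ times the small one.

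$(b)$ For $k\ge3$, the least big Ramsey degree of a pair of vertices in a countable $k$-uniform hypergraph containing all the finite ones is $4$, while the small degree is~$2$.
\end{COR}
\begin{proof}
In $(a)$ a complete join of blocks would contain $K_m$, so only the disjoint union remains. In $(b)$ the set $\KK_2$ has one element, and \eqref{eq.two} applies.
\end{proof}

\begin{COR}\label{cor.tour}
The least spectrum of a countable tournament containing all finite tournaments is
$$
  A\mapsto\sum|X_1|!\cdots|X_r|!,
$$
where the sum is over the ordered partitions of $A$ in which all the arcs between different parts point forward. It equals $t(A)$ if and only if $A$ is strongly connected. If $A$ is a single arc, then $t(A)=2$, while the minimum of $T_\bS(A,S)$ over universal locally finite objects is~$3$.
\end{COR}
\begin{proof}
In a block structure, the arcs between blocks all point forward or all point backward. Reversing ordered partitions shows that both choices give the displayed function, so Theorem~\ref{thm.spectra} applies. Its value at an arc is $3$. The arc is the only two-element tournament, so by Theorem~\ref{thm.unc} no tournament with this age gives a smaller value. Now apply Proposition~\ref{prop.lf}.
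\end{proof}

\end{document}
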